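\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\mand}{\qquad\text{and}\qquad}

\begin{document}

\title[Exponential sums with Mersenne numbers]
{On exponential sums with Mersenne numbers modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr, M\'erai and Shparlinski have estimated exponential sums with $g^p$,
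over primes $p\le X$, modulo a large power of a fixed prime $q$. Their bound
shows that blocks of $q$-ary digits of the Mersenne numbers $2^p-1$ are
equidistributed as far as $(\log X)^{3/2-\varepsilon}$ places from the right.
We give a short proof of this bound. It rests on Vaughan's identity and on one
estimate for a correlation sum, which we prove from scratch. Neither Ford's
explicit form of the Vinogradov mean value theorem nor Korobov's bound on
double sums is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Cai, Faust, Hildebrand, Li and Zhang~\cite{CFHLZ} have pointed out that the
rightmost $q$-ary digits of the \emph{Mersenne numbers} $M_p=2^p-1$, with $p$
prime, can be studied through the sums
$$
S_m(a;X)=\sum_{n\le X}\Lambda(n)\e_m(ag^n).
$$
Here $\Lambda$ is the von Mangoldt function, $\e_m(z)=\exp(2\pi iz/m)$ and
$\gcd(ag,m)=1$. For general moduli these sums are estimated
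in~\cite{BCFS,BFGS}, but those bounds give nothing once $m$ exceeds $X^{1/2}$.
For $m=q^\gamma$ with a fixed prime $q$, Kerr, M\'erai and
Shparlinski~\cite{KMS} have obtained cancellation already for
$X\ge q^{\gamma^{2/3+\varepsilon}}$.

Our purpose is to give a simpler proof of their theorem. We keep the basic idea
of~\cite{KMS}, which is due to Korobov~\cite{Kor}: for a suitable $T$, the
shift $n\mapsto n+Txy$ turns $g^n$ into a polynomial in $xy$ modulo
$q^\gamma$, to which Vinogradov's method applies. The argument becomes short
because of four changes.

\begin{itemize}
\item We estimate just one sum, over an arbitrary interval, and leave the
degree of the polynomial as a free parameter (Proposition~\ref{prop:corr}).
This covers both kinds of sums in Vaughan's identity and all sizes of $X$. It
replaces the six successive bounds of~\cite{KMS} on bilinear forms, sums with
variable limits, sums over hyperbolic domains and single sums.

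\item We expand by the $q$-adic exponential series instead of the binomial
theorem. The coefficients then have a closed form, and one identity controls
their divisibility by $q$.

\item All coefficients of the phase have the denominator $q^\gamma$. Hence
orthogonality can be used in place of Korobov's bound~\cite[Lemma~3]{Kor}.

\item We are free to choose the range of $x$ and $y$, and we make its length a
power of a large auxiliary prime. For such lengths a brief induction gives the
mean value estimate we need (Lemma~\ref{lem:mean}), so the theorem of
Ford~\cite[Theorem~3]{Ford} is not used.
\end{itemize}

The individual devices have earlier sources. The use of $q$-adic power series
for sums modulo prime powers goes back to Postnikov~\cite{Post}. That one of
any two consecutive coefficients has small $q$-adic order is an observation
of~\cite{KMS}, and we apply the shift in the same form as M\'erai and
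Shparlinski~\cite{MS}. The double application of H\"older's inequality in
Lemma~\ref{lem:double} is that of Vinogradov and Korobov,
see~\cite[Section~8.5]{IK}. The proof of Lemma~\ref{lem:mean} is a stripped-down
version of the $p$-adic argument of Linnik~\cite{Lin} and Karatsuba~\cite{Kar}.
In it we separate residue classes by the broad--narrow dichotomy of Bourgain and
Guth~\cite{BG}, which Cook, Hughes, Li, Mudgal, Robert and Yung~\cite{CHLMRY}
have already combined with Karatsuba's argument.

\subsection{Statement of results}

\begin{theorem}\label{thm:main}
Let $q$ be a prime and let $g\ge2$ be an integer coprime to $q$. For $A>0$ put
$\delta(A)=10^{-24}(1+A)^{-3}$. If $\gamma\ge1$ and $a$ are integers with
$q\nmid a$, and
\begin{equation}\label{eq:range}
2\le X\le q^{A\gamma},
\end{equation}
then
$$
|S_{q^\gamma}(a;X)|\le c(g,q)\,X^{1-\delta(A)\rho^2}\log X,
\qquad\text{where}\quad \rho=\frac{\log X}{\log q^\gamma}
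$$
and $c(g,q)$ depends only on $g$ and $q$.
\end{theorem}

This contains~\cite[Theorem~1.1]{KMS}, in which $q$ is odd, the constant may
also depend on $A$, and the bound has the additional term
$Xq^{-\delta(A)\gamma}$. These differences are minor, and our contribution is
the proof. For completeness we also derive the two consequences given
in~\cite{KMS}.

\begin{cor}\label{cor:Mers}
If $q$ is an odd prime, $q\nmid a$ and~\eqref{eq:range} holds, then
$$
\biggl|\sum_{\substack{p\le X\\ p\text{ prime}}}\e_{q^\gamma}(aM_p)\biggr|
\le c(q)\,X^{1-\delta(A)\rho^2/4},
$$
where $c(q)$ depends only on $q$.
\end{cor}

Number the $q$-ary digits of an integer from the right, starting with zero. For
a string $\sigma$ of $s$ digits, let $A_r(X,\sigma)$ count the primes $p\le X$
for which the digits of $M_p$ in positions $r,\ldots,r-s+1$ form $\sigma$.

\begin{theorem}\label{thm:digits}
Fix an odd prime $q$, an integer $s\ge1$ and $\varepsilon>0$. As $X\to\infty$,
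$$
A_r(X,\sigma)=\bigl(q^{-s}+o(1)\bigr)\pi(X)
$$
uniformly for all strings $\sigma$ of length $s$ and
$\varepsilon\log X\le r\le(\log X)^{3/2-\varepsilon}$. Here $\pi(X)$ is the
number of primes up to $X$.
\end{theorem}

\section{Preliminaries}

\subsection{Notation}
We put $\e(z)=\exp(2\pi iz)$. The ring of $q$-adic integers is $\Z_q$, and
$\nu_q$ is its valuation. The constants implied by $O$, $\ll$ and $\gg$ may
depend on $g$ and $q$, but on nothing else. In particular, they do not depend
on the degree $k$ below.

\subsection{Sums over primes}
We use the standard consequence of Vaughan's identity given
in~\cite[Chapter~24, Equation~(6)]{Dav}, with $U=V=X^{1/4}$.

\begin{lemma}\label{lem:Vaughan}
If $X\ge16$ and $|f(n)|\le1$ for all $n$, then
$$
\sum_{n\le X}\Lambda(n)f(n)\ll
X^{1/4}+\Sigma_1\log X+(X\Sigma_2)^{1/2}(\log X)^3,
$$
where
\begin{align*}
\Sigma_1&=\sum_{m\le X^{1/2}}\max_{w\ge1}
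\biggl|\sum_{w\le n\le X/m}f(mn)\biggr|,\\
\Sigma_2&=\max_{W,\,\ell}\sum_{X^{1/4}<m\le X/W}
\biggl|\sum_{W<n\le\min\{2W,\,X/m,\,X/\ell\}}f(mn)\overline{f(\ell n)}\biggr|,
\end{align*}
and the last maximum is over $X^{1/4}\le W\le X^{3/4}$ and integers $\ell$ with
$X^{1/4}\le\ell\le X/W$.
\end{lemma}

\subsection{A weak form of the Vinogradov mean value theorem}
Given positive integers $k$, $r$ and $P$, we put
$$
F(\balpha)=\frac1P\sum_{x=0}^{P-1}\e(\alpha_1x+\cdots+\alpha_kx^k),
\qquad J_r(P)=\int_{[0,1]^k}|F(\balpha)|^{2r}\,d\balpha.
$$
Expanding the power, we get
\begin{equation}\label{eq:expand}
|F(\balpha)|^{2r}=\sum_{\bu\in\Z^k}\omega(\bu)\,\e(\balpha\cdot\bu),
\end{equation}
where $\omega(\bu)$ is the probability that
\begin{equation}\label{eq:system}
\sum_{i=1}^r\bigl(x_i^j-y_i^j\bigr)=u_j\qquad(1\le j\le k)
\end{equation}
when all $x_i,y_i$ are drawn independently and uniformly from
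$\{0,\ldots,P-1\}$. Clearly $\omega(\bu)=0$ unless $|u_j|<rP^j$ for all $j$.
Since $\omega(\bu)$ is a Fourier coefficient of $|F|^{2r}$, we also have
\begin{equation}\label{eq:max}
\omega(\bu)\le J_r(P).
\end{equation}

\begin{lemma}\label{lem:mean}
For any integers $t\ge k\ge4$ and any prime $p\ge4^t$,
$$
J_{kt}(p^t)\le p^{-(t-k)(k^2/2-3k)}.
$$
\end{lemma}

\begin{proof}
The case $t=k$ is trivial, as $|F|\le1$. Let $t>k$ and put $r=kt$, $P=p^t$ and
$J^*=J_{r-k}(P/p)$. By induction on $t$, it is enough to show that
\begin{equation}\label{eq:step}
J_r(P)\le p^{3k-k^2/2}J^*.
\end{equation}

For $0\le b<p$, define $F_b$ in the same way as $F$, but averaging only over
$x\equiv b\pmod p$. Thus $F$ is the mean of the $F_b$. At a given point
$\balpha$, let $\mu_1\ge\cdots\ge\mu_p$ be the numbers $|F_b(\balpha)|$ in
decreasing order. Then $|F|\le(k/p)\mu_1+\mu_k$. As $\mu_1\le1$ and $k^2\le p$,
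it follows that
\begin{equation}\label{eq:broad}
\begin{split}
|F|^{2r}&\le4^r\mu_1^{2r-2k}\bigl(p^{-r}+(\mu_1\cdots\mu_k)^2\bigr)\\
&\le4^r\sum_b|F_b|^{2r-2k}
\biggl(p^{-r}+\sum_{b_1<\cdots<b_k}|F_{b_1}\cdots F_{b_k}|^2\biggr).
\end{split}
\end{equation}
For $\bu=\mathbf0$, the system~\eqref{eq:system} is invariant under translation
and dilation of the variables. Hence $|F_b|^{2r-2k}$ has integral $J^*$. We
claim that
\begin{equation}\label{eq:mixed}
\int_{[0,1]^k}|F_b|^{2r-2k}|F_{b_1}\cdots F_{b_k}|^2\,d\balpha
\le p^{-k(k-1)/2}J^*.
\end{equation}

Indeed, after a translation by $b$, this integral is the probability that
$$
\sum_{i=1}^k\bigl((x_i-b)^j-(y_i-b)^j\bigr)
=p^j\sum_{i=k+1}^r\bigl(x_i^j-y_i^j\bigr)\qquad(1\le j\le k),
$$
where $x_i,y_i$ are drawn from the integers of $[0,P)$ congruent to $b_i$
modulo $p$ if $i\le k$, and from the integers of $[0,P/p)$ if $i>k$. Once the
variables on the left are fixed, this probability is at most $J^*$
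by~\eqref{eq:max}, and it is zero unless
\begin{equation}\label{eq:Linnik}
\sum_{i=1}^k(x_i-b)^j\equiv\sum_{i=1}^k(y_i-b)^j\pmod{p^j}\qquad(1\le j\le k).
\end{equation}
For given $y_1,\ldots,y_k$, these congruences leave $p^{k(k-1)/2}$ choices for
the vector of power sums on their left, taken modulo $p^k$. Since $p>k$,
Newton's identities show that each choice determines the polynomial
$\prod_{i\le k}(Z-x_i+b)$ modulo $p^k$. Its roots lie in prescribed distinct
classes modulo $p$, so by Hensel's lemma it determines $(x_1,\ldots,x_k)$ modulo
$p^k$. As $p^k\mid P$, this vector takes $p^{k(k-1)}$ equally likely values
modulo $p^k$. Thus~\eqref{eq:Linnik} holds with probability at most
$p^{-k(k-1)/2}$, which proves~\eqref{eq:mixed}.

Integrating~\eqref{eq:broad}, we now obtain
$$
J_r(P)\le4^rp\bigl(p^{-r}+p^{k-k(k-1)/2}\bigr)J^*.
$$
Since $r\ge k^2$, $4^r\le p^k$ and $2p\le p^{k/2}$, this
gives~\eqref{eq:step}.
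\end{proof}

\subsection{Double exponential sums with polynomials}
From now on, $k$ is a positive multiple of $24000$. For a modulus $Q$ we write
\begin{equation}\label{eq:eta}
\eta=Q^{-10^{-10}/k^3}.
\end{equation}
We call a polynomial $c_0+c_1Z+\cdots+c_kZ^k\in\Z[Z]$ \emph{admissible} if
$$
\gcd(c_j,Q)\le Q^{1/2}\qquad\text{for at least $k/24$ indices $j>k/12$}.
$$

\begin{lemma}\label{lem:double}
Let $Q$ be an integer with $\log Q\ge10^7k^3$. There is a positive integer
$P\le Q^{13/k}$ such that every admissible polynomial $\varphi$ satisfies
$$
\biggl|\sum_{x,y=0}^{P-1}\e_Q\bigl(\varphi(xy)\bigr)\biggr|\le\eta P^2.
$$
\end{lemma}

\begin{proof}
Put $t=2000k$ and $r=kt$. By Bertrand's postulate there is a prime $p$ between
$Q^{12/r}$ and $2Q^{12/r}$, and we take $P=p^t$. Since $\log Q\ge kt^2$, we have
$$
p\ge4^t\ge3r\mand Q^{12/k}\le P\le Q^{13/k}.
$$
In particular, Lemma~\ref{lem:mean} gives
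\begin{equation}\label{eq:J}
J_r(P)^2\le P^{-k^2+6k+k^2/2000}.
\end{equation}
For $1\le j\le k$, choose a set $\cV_j$ of at most $3rP^j$ consecutive integers
which contains all $v$ with $|v|<rP^j$. If $j>k/12$, then $P^j\ge Q$, so we may
and do take the cardinality $\#\cV_j$ to be a multiple of $Q$.

Denote the sum in the lemma by $BP^2$, and put
$$
H(\bv)=F(c_1v_1/Q,\ldots,c_kv_k/Q),
$$
where the $c_j$ are the coefficients of $\varphi$. By H\"older's inequality
and~\eqref{eq:expand},
$$
|B|^{2r}\le\frac1P\sum_{x=0}^{P-1}|H(x,x^2,\ldots,x^k)|^{2r}
=\sum_{\bv}\omega(\bv)H(\bv).
$$
We apply H\"older's inequality again, and then~\eqref{eq:max},
\eqref{eq:expand} and~\eqref{eq:max} in turn:
\begin{align*}
|B|^{4r^2}&\le\sum_{\bv}\omega(\bv)|H(\bv)|^{2r}
\le J_r(P)\sum_{\bv\in\cV_1\times\cdots\times\cV_k}|H(\bv)|^{2r}\\
&\le J_r(P)^2\prod_{j=1}^k\,\sum_{u\in\cV_j}
\biggl|\sum_{v\in\cV_j}\e_Q(c_juv)\biggr|.
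\end{align*}
The $j$th factor is at most $(\#\cV_j)^2$. For $j>k/12$ it equals
$(\#\cV_j)^2\gcd(c_j,Q)/Q$, by orthogonality. As $\varphi$ is admissible and
$(3r)^2\le P$, we deduce from~\eqref{eq:J} that
$$
|B|^{4r^2}\le J_r(P)^2(3r)^{2k}P^{k(k+1)}Q^{-k/48}
\le P^{8k+k^2/2000}Q^{-k/48}.
$$
Here $8k\le k^2/2000$, so the right-hand side is at most
$Q^{13k/1000-k/48}\le Q^{-k/200}$. Since $800r^2\le10^{10}k^4$, we conclude that
$|B|\le\eta$.
\end{proof}

\subsection{Correlations of exponential functions}
The next bound is the only information about $g^n$ that enters the proof of
Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:corr}
Let $q$, $g$, $\gamma$ and $a$ be as in Theorem~\ref{thm:main}, and let $k$ be a
positive multiple of $24000$. Put $Q=q^\gamma$ and $s=\lceil\gamma/k\rceil$, and
define $\eta$ by~\eqref{eq:eta}. Suppose that the integers $m,\ell\ge0$ satisfy
\begin{equation}\label{eq:generic}
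q^s\nmid m\mand q^s\nmid m-\ell.
\end{equation}
Then, for any set $\cI$ of $N$ consecutive positive integers,
$$
\sum_{n\in\cI}\e_Q\bigl(a(g^{mn}-g^{\ell n})\bigr)\ll\eta N+Q^{27/k}.
$$
\end{proposition}

\begin{proof}
Let $G=\nu_q(g^{q(q-1)}-1)-1$, so that $G\ge1$ by Euler's theorem. We may assume
that $\gamma\ge10^8Gk^3$, since otherwise $\eta\gg1$ and the bound is trivial.
Then Lemma~\ref{lem:double} applies, and also
\begin{equation}\label{eq:s}
2s+G\le3\gamma/k.
\end{equation}

For $i\ge2$, the $q$-adic logarithm and exponential are mutually inverse
isomorphisms between $1+q^i\Z_q$ and $q^i\Z_q$,
see~\cite[Chapter~II, Proposition~5.5]{Neu}. Put $T=(q-1)q^s$ and let $L$ be the
$q$-adic logarithm of $g^T$. It is $q^{s-1}$ times the logarithm of
$g^{q(q-1)}$, and so $\nu_q(L)=s+G$. As $\nu_q(j!)\le j$, we get
\begin{equation}\label{eq:L}
sj\le\nu_q(L^j/j!)\le(s+G)j.
\end{equation}

Write $h(n)=a(g^{mn}-g^{\ell n})$ and fix $n\in\cI$. For all integers $z\ge0$,
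the exponential series gives
$$
h(n+Tz)=\sum_{j=0}^\infty\frac{aL^j}{j!}\,d_jz^j,
\qquad\text{where}\quad d_j=g^{mn}m^j-g^{\ell n}\ell^j
$$
and $0^0=1$. By~\eqref{eq:L}, all coefficients lie in $\Z_q$, and those with
$j>k$ are divisible by $Q$. Reducing them modulo $Q$, we obtain a polynomial
$\varphi_n=c_0+\cdots+c_kZ^k\in\Z[Z]$ with
$$
h(n+Tz)\equiv\varphi_n(z)\pmod Q.
$$

To see that $\varphi_n$ is admissible, we use the identity
$$
d_j-\ell d_{j-1}=g^{mn}m^{j-1}(m-\ell)\qquad(j\ge1).
$$
By~\eqref{eq:generic}, the right-hand side has valuation at most $sj$, and hence
so does one of $d_{j-1}$ and $d_j$. For $j\le k/6$, it follows
from~\eqref{eq:L} and~\eqref{eq:s} that
$$
\min\{\nu_q(c_{j-1}),\nu_q(c_j)\}\le(2s+G)j\le\gamma/2.
$$
The integers in $(k/12,k/6]$ split into $k/24$ pairs $\{j-1,j\}$, so $\varphi_n$
is indeed admissible.

Let $P$ be given by Lemma~\ref{lem:double}. Shifting $\cI$ by $Txy$ changes our
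sum by at most $2Txy$. Averaging over $0\le x,y<P$, we obtain
$$
\biggl|\sum_{n\in\cI}\e_Q(h(n))\biggr|
\le\frac1{P^2}\sum_{n\in\cI}
\biggl|\sum_{x,y=0}^{P-1}\e_Q\bigl(\varphi_n(xy)\bigr)\biggr|+2TP^2.
$$
The first term is at most $\eta N$, and $TP^2\le q^2Q^{27/k}$.
\end{proof}

\section{Proofs of Main Results}

\subsection{Proof of Theorem~\ref{thm:main}}
We may assume that $X\ge16$. Put $Q=q^\gamma$, let $k$ be the least multiple of
$24000$ with $k\ge112/\rho$, and let $s$ and $\eta$ be as in
Proposition~\ref{prop:corr}. Then $Q^{28/k}\le X^{1/4}$ and
$Q^{-1/k}\le\eta$, so that
\begin{equation}\label{eq:sizes}
q^{-s}\le\eta\mand 1\le Q^{27/k}\le\eta X^{1/4}.
\end{equation}
We apply Lemma~\ref{lem:Vaughan} with $f(n)=\e_Q(ag^n)$.

In $\Sigma_1$, if $q^s\nmid m$, then the inner sum is $O(\eta X/m)$
by~\eqref{eq:sizes} and Proposition~\ref{prop:corr} with $\ell=0$. For the other
$m$ we use the trivial bound $X/m$. Hence
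$$
\Sigma_1\ll(\eta+q^{-s})X\log X\ll\eta X\log X.
$$

In $\Sigma_2$, if $m$ satisfies~\eqref{eq:generic}, then the inner sum is
$O(\eta W)$, again by~\eqref{eq:sizes} and Proposition~\ref{prop:corr}. The
other $m$ lie in at most two classes modulo $q^s$. Since $X/W\ge X^{1/4}$, there
are at most $2(q^{-s}X/W+1)\le4\eta X/W$ of them, and each contributes $O(W)$.
Hence
$$
\Sigma_2\ll\eta X.
$$

Lemma~\ref{lem:Vaughan} now gives $S_Q(a;X)\ll\eta^{1/2}X(\log X)^3$. We multiply
this by the square of Chebyshev's bound $S_Q(a;X)\ll X$ and take cube roots,
getting
$$
S_Q(a;X)\ll\eta^{1/6}X\log X.
$$
Finally, $\rho\le A$ implies $k\le112/\rho+24000\le24000(1+A)/\rho$. Since
$Q=X^{1/\rho}$ and $6\cdot24000^3<10^{14}$, we have
$$
\eta^{1/6}=X^{-10^{-10}/(6\rho k^3)}\le X^{-\delta(A)\rho^2},
$$
and the theorem follows. \qed

\subsection{Proof of Corollary~\ref{cor:Mers}}
We may assume that $X\ge4$. Take $g=2$ and put $\theta=\delta(A)\rho^2/4$, so
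that $\theta<1/2$. For $X^{1/2}\le Y\le X$, Theorem~\ref{thm:main} gives
$S_{q^\gamma}(a;Y)\ll X^{1-\theta}\log X$. By partial summation,
$$
\sum_{X^{1/2}<n\le X}\frac{\Lambda(n)}{\log n}\,
\e_{q^\gamma}\bigl(a(2^n-1)\bigr)\ll X^{1-\theta}.
$$
The left-hand side differs from the sum over primes $p\le X$ by
$O(X^{1/2})$. \qed

\subsection{Proof of Theorem~\ref{thm:digits}}
A prime $p\le X$ is counted by $A_r(X,\sigma)$ exactly when the fractional part
of $M_p/q^{r+1}$ lies in an interval of length $q^{-s}$ determined by $\sigma$.
By Weyl's criterion, it suffices to show that for each fixed integer $h\ge1$,
$$
\sum_{\substack{p\le X\\ p\text{ prime}}}\e_{q^{r+1}}(hM_p)=o(\pi(X))
$$
uniformly in $r$. Write $h/q^{r+1}=a/q^\gamma$ with $q\nmid a$. For large $X$ we
have $(\varepsilon/2)\log X\le\gamma\le r+1$. Therefore~\eqref{eq:range} holds
with $A=2/\varepsilon$, and $\rho^2\log X\gg(\log X)^{2\varepsilon}$. By
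Corollary~\ref{cor:Mers}, the sum is
$O\bigl(X\exp(-c(\log X)^{2\varepsilon})\bigr)$ for some $c>0$ depending only on
$q$ and $\varepsilon$, which is $o(\pi(X))$. \qed

\end{document}
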